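\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Weighted-amenability and level-amenability by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terlov and Tim\'ar proved that a transitive graph is weighted-amenable if and only if all finite unions of its levels induce amenable graphs, and if and only if it is hyperfinite. We give a short, self-contained proof of this theorem. The main step compares two rates. A finite set spread over the levels within $n$ steps of a given level can be moved to that level at a loss of weight polynomial in $n$, while in a weighted-nonamenable graph taking the $n$-neighborhood gains an exponential factor. The same comparison shortens the proof of their relaxed version of Hutchcroft's conjecture on $p_h<p_u$.
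\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Much of percolation theory on transitive graphs rests on the mass transport principle. When the acting group is not unimodular, the principle holds only after the vertices are given unequal weights, and the graph splits into levels on which the weight is constant. Such a graph is never amenable \cite{SW90}. Benjamini, Lyons, Peres, and Schramm \cite{BLPS99} found a useful substitute for amenability by measuring sets and their boundaries by weight. A second substitute appeared in the work of Tim\'ar \cite{Tim06}, who showed that amenability of all finite unions of levels rules out infinitely many heavy clusters in Bernoulli percolation.

Terlov and Tim\'ar \cite{TT25} proved that the two substitutes agree. Their proof passes through invariant random partitions of the levels and through the theory of amenable automorphism groups developed in \cite{BLPS99}. We show that the equivalence follows from counting the edges between two adjacent levels.

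\subsection{Terminology}
In what follows, $G=(V,E)$ is a connected locally finite graph, $\Gamma\subseteq\Aut(G)$ is a closed transitive subgroup, $d$ is the degree of $G$, and $o$ is a fixed vertex. With $\Gamma_x$ denoting the stabilizer of $x$, the \textbf{relative weight function} is
\begin{equation}\label{eq:weights}
\w^y(x):=\frac{\abs{\Gamma_x y}}{\abs{\Gamma_y x}}.
\end{equation}
We write $\w:=\w^o$ and $\w(F):=\sum_{x\in F}\w(x)$, and call $F$ \textbf{heavy} if $\w(F)=\infty$. The \textbf{levels} are the nonempty sets $L_t:=\{x\in V:\w(x)=t\}$. A \textbf{slice} is the subgraph induced by finitely many levels. We identify induced subgraphs with their vertex sets.

The boundary $\partial F$ consists of the vertices outside $F$ that have a neighbor in $F$, and $\partial_C F$ is the boundary taken within a subgraph $C$. The graph $C$ is \textbf{amenable} if $\inf\abs{\partial_C F}/\abs{F}=0$. All infima of this kind run over nonempty finite sets of vertices. We write $B_n(F)$ for the set of vertices at distance at most $n$ from $F$ in $G$. The \textbf{clusters} of $\omega\subseteq E$ are the components of $(V,\omega)$, isolated vertices included.

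\subsection{Weighted-amenability and its equivalents}

\begin{defn}[\cite{BLPS99,TT25}]
With respect to $\Gamma$, the graph $G$ is
\begin{itemize}
\item \textbf{$\w$-amenable} if $\Phi^{\w}_V(G):=\inf_F \w(\partial F)/\w(F)$ equals $0$;
\item \textbf{level-amenable} if every component of every slice is amenable;
\item \textbf{hyperfinite} if there are random edge sets $\omega_1\subseteq\omega_2\subseteq\cdots$ with a $\Gamma$-invariant joint law such that, almost surely, $\bigcup_n\omega_n=E$ and every $\omega_n$ has only finite clusters.
\end{itemize}
\end{defn}

Our main aim is a simple proof of the following result.

\begin{thm}[{\cite[Theorem 1.4]{TT25}}]\label{thm:main}
For every closed transitive group $\Gamma\subseteq\Aut(G)$, with weights given by \eqref{eq:weights}, these three properties are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} $G$ is $\w$-amenable;
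\item\label{ii} $G$ is level-amenable;
\item\label{iii} $G$ is hyperfinite.
\end{enumerate}
\end{thm}

The substance of the theorem is that level-amenability implies the other two properties. The difficulty is that a set with small boundary in a slice may have many neighbors outside the slice. In \cite{TT25} this is handled by proving \ref{ii}$\Rightarrow$\ref{iii}. An invariant exhaustion of the abelian group of weights cuts $G$ into random slices. These are quasi-transitive and unimodular, so \cite[Theorem 5.1]{BLPS99} makes them hyperfinite, and one concludes because increasing unions preserve hyperfiniteness. A bound on expected weighted degrees then leads back to \ref{i}. One could instead work with the kernel of the modular function of $\Gamma$, but that route relies on the Soardi--Woess--Salvatori theorem \cite{SW90,Sal92} and its weighted form \cite[Theorem 3.9]{BLPS99}.

We use none of these results, and prove \ref{ii}$\Rightarrow$\ref{i} by a deterministic argument. Take the slice formed by the levels within $n$ steps of $L_1$. Any finite set in it can be moved to $L_1$ at a polynomial loss of weight (Lemma~\ref{lem:center}). From there it has room to grow for $n$ steps without leaving the slice, and if \ref{i} fails, this growth is exponential (Lemma~\ref{lem:expand}). So the slice is nonamenable for large $n$. To our knowledge this argument is new, although it is related to the familiar proof that subexponential growth implies amenability.

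The other three implications take a paragraph each and use known ideas. For \ref{i}$\Rightarrow$\ref{ii} we follow the averaging argument of \cite{TT25}, applied to translates of one component so that every component of a slice is covered. The equivalence of \ref{i} and \ref{iii} goes back to \cite{BLPS99}, as do the use of mass transport and of random translates of a set with small boundary. We resolve overlaps between translates by the smallest-label rule known from min-wise hashing \cite{Bro97}. Both directions then follow from one identity, Lemma~\ref{lem:tiles}, with no mention of amenable groups or Haar measure.

\subsection{Weighted-amenability and Bernoulli percolation}
For Bernoulli$(p)$ bond percolation, let $p_c$, $p_h$, and $p_u$ be the infima of those $p$ for which there is almost surely an infinite cluster, a heavy cluster, and exactly one infinite cluster, respectively. Hutchcroft \cite[Conjecture 8.5]{Hut20} conjectured that $p_h<p_u$ whenever $G$ is not level-amenable. For unimodular $\Gamma$ this is the $p_c<p_u$ conjecture of Benjamini and Schramm \cite{BS96}, a proof of which was recently announced in \cite{OAI26}. We know of no proof of the general case; see \cite{CCT26} for a reformulation in terms of spanning forests.

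Terlov and Tim\'ar showed that the inequality holds after a change of the edge set, in analogy with a theorem of Pak and Smirnova-Nagnibeda \cite{PSN00}. We reprove this as well.

\begin{thm}[{\cite[Theorem 1.7]{TT25}}]\label{thm:PSN}
Suppose that $G$ is not $\w$-amenable with respect to the closed transitive group $\Gamma\subseteq\Aut(G)$. Then there is a $\Gamma$-invariant locally finite graph $G'$ on $V$, without parallel edges and quasi-isometric to $G$, for which $p_h(G',\Gamma)<p_u(G')$.
\end{thm}

The original proof takes a nonamenable slice from Theorem~\ref{thm:main} and removes its levels one at a time, until it reaches a nonamenable graph on a single level. Our two lemmas, applied in the opposite order, give such a graph at once. From there we follow \cite{PSN00} and use Thom's method \cite{Tho15} to avoid parallel edges, as suggested in \cite{TT25}. We do not revisit the results of \cite{TT25} on spanning forests or on percolation at $p_h$.

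\subsection*{Organization of the paper}
Section~\ref{sec:prelim} proves the standard facts about weights that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:level} with no outside input. Theorem~\ref{thm:PSN} is proved in Section~\ref{sec:perc}, where three classical inequalities are also used. Section~\ref{sec:next} closes with a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative weights and mass transport}
The material of this subsection can be found in \cite{BLPS99} and \cite[Chapter 8]{LP16}. We include the short proofs.

Stabilizers have finite orbits, because $G$ is connected and locally finite. Hence $K:=\Gamma_x\cap\Gamma_y\cap\Gamma_o$ has finite index in each of the three stabilizers. The orbit--stabilizer theorem gives $\w^y(x)=[\Gamma_x:K]/[\Gamma_y:K]$, and so $\w^y(x)=\w(x)/\w(y)$. Since \eqref{eq:weights} is $\Gamma$-invariant, we get
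\begin{equation}\label{eq:scale}
\w(\gamma x)=\w(\gamma o)\,\w(x)\qquad(\gamma\in\Gamma,\ x\in V).
\end{equation}
Thus each $\gamma\in\Gamma$ permutes the levels and preserves ratios of weights.

\begin{lem}[Tilted mass transport]\label{lem:mtp}
If $f:V\times V\to[0,\infty]$ satisfies $f(\gamma x,\gamma y)=f(x,y)$ for all $\gamma\in\Gamma$, then
\[
\sum_{y\in V}f(o,y)=\sum_{x\in V}f(x,o)\,\w(x).
\]
\end{lem}
\begin{proof}
It suffices to treat the indicator of the orbit of one pair $(o,z)$. The left side is then $\abs{\Gamma_o z}$. By transitivity, the right side equals $\sum_x f(x,z)\w^z(x)=\abs{\Gamma_z o}\,\w^z(o)=\abs{\Gamma_o z}$.
\end{proof}

\subsection{Levels}
Let $\Delta:=\{\w(y):y\sim o\}$. By \eqref{eq:scale}, the number $N_\delta$ of neighbors of $x$ with weight $\delta\,\w(x)$ does not depend on $x$, and it is positive exactly when $\delta\in\Delta$. Applying Lemma~\ref{lem:mtp} to the indicator of $\{(x,y):x\sim y,\ \w(y)=\delta\,\w(x)\}$ gives
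\begin{equation}\label{eq:N}
N_{1/\delta}=\delta N_\delta .
\end{equation}
In particular, $\Delta$ is closed under inversion.

Let $\Lambda_n$ be the set of products of at most $n$ elements of $\Delta$, including the empty product $1$, and define the slice
\[
S_n:=\bigcup_{t\in\Lambda_n}L_t .
\]
Every path of length at most $n$ that starts in $L_1$ stays in $S_n$. An element of $\Lambda_n$ is determined by the number of times each of the at most $d$ possible factors is used, so
\begin{equation}\label{eq:poly}
\abs{\Lambda_n}\le(n+1)^d .
\end{equation}

\subsection{Invariant families of finite sets}

\begin{lem}\label{lem:tiles}
Let $\cT$ be a random family of nonempty finite subsets of $V$ whose law is $\Gamma$-invariant. Then
\[
\bE\,\abs{\{T\in\cT:o\in\partial T\}}=\bE\sum_{T\in\cT:\,o\in T}\frac{\w(\partial T)}{\w(T)} .
\]
\end{lem}
\begin{proof}
These are the two sides of Lemma~\ref{lem:mtp} for the function
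\[
f(x,y):=\bE\sum_{T\in\cT:\;x\in\partial T,\;y\in T}\frac{\w(y)}{\w(T)},
\]
which is invariant by \eqref{eq:scale}.
\end{proof}

\section{Level-amenability and hyperfiniteness}\label{sec:level}

The first lemma moves a set to the central level of $S_n$, and the second expands it from there.

\begin{lem}[Centering]\label{lem:center}
For every finite $F\subseteq S_n$ there is a finite $A\subseteq L_1$ with $\w(A)\ge\w(F)/(n+1)^d$, each vertex of which is joined to $F$ by a path of length at most $n$ in $S_n$.
\end{lem}
\begin{proof}
We first check that moving to an adjacent level never loses weight. Let $X\subseteq L_t$ be finite, let $\delta\in\Delta$, and let $X'$ be the set of vertices of $L_{\delta t}$ with a neighbor in $X$. Every vertex of $X$ has exactly $N_\delta$ neighbors in $X'$, and every vertex of $X'$ has at most $N_{1/\delta}$ neighbors in $X$. By \eqref{eq:N} we get $\abs{X}\le\delta\abs{X'}$, that is, $\w(X)\le\w(X')$.

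By \eqref{eq:poly}, some $t\in\Lambda_n$ satisfies $\w(F\cap L_t)\ge\w(F)/(n+1)^d$. Write $t=\delta_1\cdots\delta_k$ with $k\le n$ and $\delta_i\in\Delta$. Starting from $F\cap L_t$, make the above move with $\delta_k^{-1},\dots,\delta_1^{-1}$ in turn. The successive sets lie in the levels $L_{\delta_1\cdots\delta_j}\subseteq S_n$ for $j=k,\dots,0$. Let $A$ be the last one.
\end{proof}

\begin{lem}[Expansion]\label{lem:expand}
If $G$ is not $\w$-amenable, then there is an $n\ge1$ such that every finite $A\subseteq V$ satisfies $\w(B_n(A))\ge2(n+1)^d\,\w(A)$.
\end{lem}
\begin{proof}
Let $h:=\Phi^{\w}_V(G)>0$. Adding its boundary to a finite set multiplies the weight by at least $1+h$, so $\w(B_n(A))\ge(1+h)^n\w(A)$. Choose $n$ with $(1+h)^n\ge2(n+1)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{ii}$\Rightarrow$\ref{i}: Suppose that \ref{i} fails, and take $n$ from Lemma~\ref{lem:expand}. Let $F\subseteq S_n$ be finite, and let $F^+$ be the set of vertices joined to $F$ by a path of length at most $2n$ in $S_n$. Take $A\subseteq L_1$ from Lemma~\ref{lem:center}. Paths of length at most $n$ from $A$ stay in $S_n$, so $B_n(A)\subseteq F^+$. Therefore
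\[
\w(F^+)\ge2(n+1)^d\,\w(A)\ge2\,\w(F).
\]
Every vertex of $F^+\setminus F$ is within distance $2n$ of $\partial_{S_n}F$, and hence
\[
(\min\Lambda_n)\abs{F}\le\w(F)\le\w(F^+\setminus F)\le(\max\Lambda_n)(d+1)^{2n}\abs{\partial_{S_n}F}.
\]
The constants do not depend on $F$, so no component of $S_n$ is amenable.

\medskip
\ref{i}$\Rightarrow$\ref{ii}: Suppose that a slice $S=\bigcup_{t\in\Lambda}L_t$ has a nonamenable component $C$. Since $\Lambda$ is finite, there is a $c>0$ with $\w(\partial_C X)\ge c\,\w(X)$ for all finite $X\subseteq C$. By \eqref{eq:scale}, the same holds for each member of $\cC:=\{\gamma C:\gamma\in\Gamma\}$. A vertex lies in at most $\abs{\Lambda}$ of the slices $\gamma S$, and thus in at most $\abs{\Lambda}$ members of $\cC$. By transitivity, all vertices lie in the same number $m\ge1$ of members. For every finite $F\subseteq V$ we then have
\[
m\,\w(\partial F)=\sum_{C'\in\cC}\w(C'\cap\partial F)\ge\sum_{C'\in\cC}\w\bigl(\partial_{C'}(C'\cap F)\bigr)\ge c\sum_{C'\in\cC}\w(C'\cap F)=c\,m\,\w(F).
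\]
So $\Phi^{\w}_V(G)\ge c$, and \ref{i} fails.

\medskip
\ref{i}$\Rightarrow$\ref{iii}: Let $F$ be a nonempty finite set and put $\eps:=\w(\partial F)/\w(F)$. Call the members of $\cT:=\{\gamma F:\gamma\in\Gamma\}$ tiles. All vertices lie in the same number $m\ge1$ of tiles, and $m$ is finite because the tiles containing $o$ are subsets of one ball. By \eqref{eq:scale} and Lemma~\ref{lem:tiles}, each vertex lies in the boundary of exactly $\eps m$ tiles.

Give the tiles independent uniform labels in $[0,1]$, and let each vertex choose the tile of smallest label among those containing it. Let $\eta$ consist of the edges whose endpoints choose the same tile. Then $\eta$ is invariant, and each of its clusters lies in a tile. If an edge $xy$ is not in $\eta$, then the tile of smallest label among those meeting $\{x,y\}$ has $x$ or $y$ in its boundary. At least $m$ tiles meet $\{x,y\}$, and at most $2\eps m$ of them have $x$ or $y$ in their boundary. So $\bP(xy\notin\eta)\le2\eps$.

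By \ref{i} we can take independent $\eta_1,\eta_2,\dots$ of this form with $\bP(e\notin\eta_k)\le2^{-k}$ for every edge $e$. The sets $\omega_n:=\bigcap_{k\ge n}\eta_k$ are increasing, are jointly invariant, and have finite clusters. Their union is almost surely $E$, since $\bP(e\notin\omega_n)\le2^{1-n}$.

\medskip
\ref{iii}$\Rightarrow$\ref{i}: Apply Lemma~\ref{lem:tiles} to the family of clusters of $\omega_n$. Exactly one cluster contains $o$, so the right side is at least $\Phi^{\w}_V(G)$. Each cluster with $o$ in its boundary is joined to $o$ by an edge outside $\omega_n$. Hence
\[
\Phi^{\w}_V(G)\le\sum_{e\ni o}\bP(e\notin\omega_n)\longrightarrow0\qquad\text{as }n\to\infty.\qedhere
\]
\end{proof}

\section{Percolation phase transitions}\label{sec:perc}

For a graph $J$ of bounded degree, let $\norm{J}$ be the norm of its adjacency matrix on $\ell^2$. Let $\Phi_E(J):=\inf_F\abs{\partial_E F}/\abs{F}$, where $\partial_E F$ is the set of edges of $J$ with exactly one endpoint in $F$. We use three classical facts. The first two extend to disconnected graphs by considering components.

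\begin{enumerate}[label=(\alph*)]
\item\label{a} If $J$ is $D$-regular, then $D-\Phi_E(J)\le\norm{J}\le\sqrt{D^2-\Phi_E(J)^2}$. This is Cheeger's inequality; see \cite{Moh88} or \cite[Theorem 6.7]{LP16}.
\item\label{b} If $\Phi_E(J)>0$, then $p_c(J)\le1/(1+\Phi_E(J))$. See \cite[Theorem 2]{BS96}, and \cite[Chapter 6]{LP16} for the bond version.
\item\label{c} If $J$ is infinite, connected, and transitive, then $p_u(J)\ge1/\norm{J}$. See \cite{BS96} and \cite[Chapter 7]{LP16}. Indeed, if $p\norm{J}<1$, then summing over paths shows that $x\mapsto\bP_p(o\leftrightarrow x)$ is square-summable. With a unique infinite cluster, Harris' inequality would bound this function away from $0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:PSN}]
Take $n$ from Lemma~\ref{lem:expand}. Let $H$ be the $\Gamma$-invariant graph on $V$ that joins two distinct vertices when they lie in the same level and are within distance $2n$ in $G$. For a finite $A\subseteq L_1$, apply Lemma~\ref{lem:center} to $B_n(A)\subseteq S_n$. It gives a subset of $L_1\cap B_{2n}(A)$ of weight, and hence of size, at least $2\abs{A}$. So at least $\abs{A}$ edges of $H$ leave $A$. By transitivity the same is true in every level, and thus $\Phi_E(H)\ge1$. By \ref{a}, the norm $\lambda:=\norm{H}$ is smaller than the degree $D$ of $H$.

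Next we make the ratio of degree to norm large. Let $M$ be the $k$-th power of the adjacency matrix of $H$. It has nonnegative integer entries, row sums $D^k$, and norm at most $\lambda^k$. For each integer $0\le j\le k\log_2D$, let $J_j$ be the $\Gamma$-invariant graph that joins distinct $x,y$ when $2^j\le M(x,y)<2^{j+1}$, and let $D_j$ be its degree. Since $M(o,o)\le\lambda^k$, and since the norm of a nonnegative matrix is monotone in its entries,
\[
\sum_j2^{j+1}D_j\ge D^k-\lambda^k
\qquad\text{and}\qquad
2^j\norm{J_j}\le\lambda^k\quad\text{for all }j.
\]
The index $j$ of the largest term in the sum therefore satisfies $D_j\ge1$ and
\[
\frac{D_j}{\norm{J_j}}\ge\frac{(D/\lambda)^k-1}{2(1+k\log_2D)} .
\]
Fix $k$ so large that the right side is at least $d+2$, and let $J:=J_j$. As $\norm{J}\ge1$, fact \ref{a} gives
\[
\Phi_E(J)\ge D_j-\norm{J}\ge(d+1)\norm{J}\ge d+\norm{J}.
\]

Let $G'$ be the graph on $V$ in which two vertices are adjacent if they are adjacent in $G$ or in $J$. It is $\Gamma$-invariant and has the same weights as $G$, since \eqref{eq:weights} depends only on the action on $V$. Edges of $J$ join vertices within distance $2nk$ in $G$, so $G'$ is locally finite and quasi-isometric to $G$. Edges of $J$ also stay within levels, so every infinite connected subgraph of $J$ is heavy. By \ref{b}, \ref{c}, and the bound $\norm{G'}\le d+\norm{J}$, we conclude that
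\[
p_h(G',\Gamma)\le p_c(J)\le\frac1{1+\Phi_E(J)}<\frac1{d+\norm{J}}\le\frac1{\norm{G'}}\le p_u(G').\qedhere
\]
\end{proof}

\section{Questions and further directions}\label{sec:next}

The proof of Theorem~\ref{thm:main} is effective: $S_n$ has no amenable component as soon as $(1+\Phi^{\w}_V(G))^n\ge2(n+1)^d$. So a $\w$-nonamenable graph has a nonamenable slice whose number of levels is bounded in terms of $\Phi^{\w}_V(G)$ and $d$. The degree enters this bound only through \eqref{eq:poly}.

\begin{ques}
Can the number of levels needed for a slice with a nonamenable component be bounded in terms of $\Phi^{\w}_V(G)$ alone?
\end{ques}

\end{document}
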